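\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{question}{Question}[section]
\theoremstyle{definition}
\newtheorem{construction}{Construction}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\GL}{\mathrm{GL}_+(2,\R)}
\newcommand{\PSL}{\mathrm{PSL}(2,\R)}
\newcommand{\Ends}{\operatorname{Ends}}
\newcommand{\eps}{\varepsilon}

\title{Veech groups of ergodic translation surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the Veech groups of the tame translation surfaces whose flow is ergodic in almost every direction. They are the countable subgroups of $\GL$ that have no contracting elements and are not dense modulo scalars. Each of these groups, and in particular every Fuchsian group, is realised by a surface whose flow is ergodic in \emph{every} direction. This surface can be chosen in any self-similar topological type without planar ends.
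\end{abstract}
\maketitle

\section*{Introduction}

A translation surface $S$ carries an area-preserving straight-line flow in each direction $\theta\in\PP=\mathbb{P}(\R^2)$. We call $\theta$ \emph{ergodic} if this flow is ergodic for the area. The derivatives of the orientation-preserving affine automorphisms of $S$ form its \emph{Veech group} $\Gamma(S)<\GL$, which permutes the ergodic directions. If $S$ is compact, then $\Gamma(S)$ is discrete and almost every direction is ergodic \cite{KMS}. If moreover $\Gamma(S)$ is a lattice, then all but countably many directions are ergodic \cite{Vee}. This link with dynamics is the main reason to ask which groups are Veech groups.

The question has been answered for \emph{tame} surfaces, whose only singularities are cone points of finite or infinite angle. A matrix is \emph{contracting} if its operator norm is less than $1$.

\begin{theorem}[\cite{PSV}]\label{T:PSV}
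A countable subgroup of $\GL$ is the Veech group of a tame translation surface if and only if it has no contracting elements.
\end{theorem}

The surfaces of \cite{PSV} are Loch Ness Monsters: they have infinite genus and one end. Ram\'irez Maluendas and Valdez \cite{RV} realised the same groups in infinitely many other topological types. Artigiani, Randecker, Sadanand, Valdez and Weitze-Schmith\"usen \cite{ARSVW} then realised all countable groups, without asking for tameness, on the infinite genus surfaces with self-similar space of ends.

The constructions of \cite{PSV,RV} lose the link with dynamics. Their surfaces contain half-planes, so at most one direction is ergodic. Surfaces of infinite area that are ergodic in almost every direction do exist, among abelian covers of compact surfaces \cite{HHW,HW,RT} and generic staircases \cite{MT}, although other covers are ergodic in almost no direction \cite{FU}. In finite area, Trevi\~no \cite{Tre} deduces ergodicity from renormalisation by the Veech group. None of these results allows the group to be prescribed. This leaves the following problem.

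\begin{question}\label{Q}
Which groups are Veech groups of tame translation surfaces that are ergodic in almost every direction?
\end{question}

We give a complete answer. Say that $G<\GL$ is \emph{projectively dense} if its image in $\PSL=\GL/\R^*$ is dense. Otherwise this image is discrete or solvable. Our first result says that ergodicity restores most of the discreteness of the compact case.

\begin{theorem}\label{T:OBS}
Let $S$ be a tame translation surface whose ergodic directions do not form a null set. Then $\Gamma(S)$ is countable, has no contracting elements and is not projectively dense.
\end{theorem}

Earlier discreteness results, such as those of \cite{Bow}, assume finiteness conditions on the area or the metric. Theorem \ref{T:OBS} leaves room for infinite groups of rotations, which are the Veech groups of irrational billiards \cite{Val}.

Our main result is a strong converse. Call a space $X$ \emph{radially symmetric} if it is the one-point compactification of $\N\times X_0$ for some open, possibly empty, subset $X_0$ of the Cantor set. The notion comes from \cite{APV}, where it is shown to be equivalent to self-similarity. It covers the single point, the Cantor set, the ordinals $\omega^k+1$ with $k\ge1$, and a Cantor set together with a sequence of isolated points converging to one of its points. These are the spaces of ends for which countable groups are realised in \cite{RV}.

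\begin{theorem}\label{T:ERG}
Let $G<\GL$ be a countable group without contracting elements that is not projectively dense, and let $X$ be radially symmetric. Then there is a tame translation surface $S$ with $\Ends(S)=\Ends_\infty(S)\cong X$ and $\Gamma(S)=G$ on which every direction is ergodic.
\end{theorem}

\begin{corollary}
For a subgroup $G<\GL$ the following are equivalent.
\begin{enumerate}
\item $G$ is countable, has no contracting elements and is not projectively dense.
\item $G$ is the Veech group of a tame surface that is ergodic in almost every direction.
\item $G$ is the Veech group of a tame Loch Ness Monster that is ergodic in every direction.
\end{enumerate}
\end{corollary}

Thus every lattice, cocompact or not, is the Veech group of a surface with no exceptional direction at all. Even the directions fixed by parabolic elements are ergodic. The obstruction of Theorem \ref{T:OBS} concerns ergodicity alone, and disappears if one only asks for recurrence.

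\begin{theorem}\label{T:REC}
Let $G<\GL$ be any countable group without contracting elements, and let $X$ be radially symmetric. Then there is a tame translation surface $S$ with $\Ends(S)=\Ends_\infty(S)\cong X$ and $\Gamma(S)=G$ whose flow is conservative in every direction.
\end{theorem}

Behind these results is the amenability of the action of $G$ on $\PP$. Theorem \ref{T:OBS} combines Zimmer's observation that the space of ergodic components of a group extension of a flow is amenable \cite{Zim} with the argument of Carri\`ere and Ghys for dense groups \cite{CG}. Theorem \ref{T:ERG} is a geometric counterpart of the converse to Zimmer's observation \cite{AEG}. As in \cite{PSV,RV}, we glue affine copies of planes indexed by $G$, and we borrow from those papers the ideas of a buffer and of a decoration. The main further ingredient is an optical device made of planes and slits, which sends a beam of trajectories into another prescribed beam according to its direction. Amenability tells us which beams to connect.

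\begin{remark}
Our surfaces have infinite area, and we do not claim unique ergodicity. We say nothing about the realisation problem for compact surfaces or in finite area.
\end{remark}

\textbf{Reader's guide.} In \S\ref{S:PRE} we fix conventions and prove two lemmas, on spaces of ends and on subgroups of $\GL$. Theorem \ref{T:OBS} is proved in \S\ref{S:OBS}. In \S\ref{S:NET} we introduce \emph{networks}, which are the finite stages of our construction, and three ways of extending them. Theorems \ref{T:ERG} and \ref{T:REC} are proved together in \S\ref{S:MAIN}.

\section{Preliminaries}\label{S:PRE}

\subsection{Tame surfaces and their flows}
A translation surface $S$ is \emph{tame} if each point of its metric completion $\widehat S$ has a neighbourhood isometric to a neighbourhood of the origin, either in the plane or in a cyclic cover of the plane (finite or infinite) branched at the origin. We count all points of finite angle as points of $S$, and write $S^\circ$ for the set of regular points. The singularities are isolated and $\widehat S$ is locally CAT(0). There are at most countably many saddle connections.

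For $v\neq0$ let $\phi^v_t$ be the flow with velocity $v$. All its orbits but countably many are defined for all time. Its ergodicity and conservativity depend only on the direction $\theta$ of $v$. For a unit vector $v$, the \emph{transverse measure} $|v\wedge dz|$ is invariant under the flow. Sets of parallel trajectories, and subsets of transversals, are always measured with it.

A \emph{mark} is a closed segment. To \emph{glue} two marks that are translates of each other is to cut along both and identify the sides crosswise, so that a trajectory that hits one mark continues from the corresponding point of the other. This creates two cone points of angle $4\pi$. Gluing $k$ marks cyclically creates two cone points of angle $2\pi k$.

\subsection{Spaces of ends and trees}
An orientable surface is determined by its genus and the pair $\Ends_\infty(S)\subset\Ends(S)$, where $\Ends_\infty(S)$ is the set of non-planar ends \cite{Ric}. Let $T$ be a countable tree, not necessarily locally finite. We write $\overline T$ for the inverse limit of the sets of components of $T\setminus\mathcal F$, where $\mathcal F$ runs over the finite sets of open edges.

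\begin{lemma}\label{L:tree}
Let $X$ be radially symmetric and let $G$ be a countable group. There is a countable rooted tree $T$ with $\overline T\cong X$ on which $G$ acts, fixing the root and acting freely on the other vertices.
\end{lemma}

\begin{proof}
Write $X=\{*\}\cup(G\times\N\times X_0)$ and split $\N\times X_0$ into non-empty compact open sets $Z_i$. The root is $X$, and its children are the sets $\{g\}\times Z_i$. Given a vertex $Z$ other than the root, choose a point $z\in Z$ and split $Z\setminus\{z\}$ into at most countably many non-empty compact open sets, each of at most half the diameter of $Z$. These are the children of $Z$. We make the same choices for every $g$, so that $G$ acts on the resulting tree as required.

Each edge determines a clopen subset of $X$, and these subsets separate points. The atoms of the partition defined by a finite set $\mathcal F$ of edges correspond to the components of $T\setminus\mathcal F$; each component gives a non-empty atom, which contains $*$ or a chosen point. Hence $X\cong\overline T$.
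\end{proof}

\subsection{Subgroups of $\GL$}
Breuillard and Gelander \cite{BG} proved that every dense subgroup of a connected semisimple real Lie group contains a dense free subgroup. Two non-commuting elements of a free group generate a free group of rank two. This gives the following fact, due for $\PSL$ to Carri\`ere and Ghys \cite{CG}.

\begin{theorem}\label{T:BG}
A dense subgroup of $\PSL$ contains, in every neighbourhood of the identity, two elements that freely generate a free group.
\end{theorem}

The next lemma is the well-known topological amenability of the action on $\PP$ in the opposite case. For a probability measure $m$ on $G$ we put $(gm)(k)=m(g^{-1}k)$.

\begin{lemma}\label{L:reiter}
Let $G<\GL$ be countable, without contracting elements and not projectively dense. Let $F\subset G$ be finite and $\eps>0$. There are a finite set $E\subset G$ and probability measures $m_\theta$ on $E$, depending continuously on $\theta\in\PP$, such that
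\[
\|g\,m_{g^{-1}\theta}-m_\theta\|_1<\eps\qquad\text{for all }g\in F,\ \theta\in\PP .
\]
\end{lemma}

\begin{proof}
Suppose that the image of $G$ in $\PSL$ is not discrete. It normalises the Lie algebra of its closure, which is a proper non-zero subalgebra, and so it is solvable. Then $G$ is amenable, and we take for all $\theta$ the uniform measure on one F{\o}lner set.

Suppose that the image is discrete, with Dirichlet domain $D\subset\mathbb H$. The only possible scalars in $G$ are $\pm\mathrm{Id}$. For $z\in\mathbb H$ let $\nu_z$ be the probability measure on $G$ for which $\nu_z(k)$ is proportional to the area of $B(z,1)\cap kD$. Then $\nu_{gz}=g\nu_z$, and $z\mapsto\nu_z$ is Lipschitz for the $\ell^1$ norm. Let $r_\theta$ be the geodesic ray from $i$ to $\theta\in\PP=\partial\mathbb H$, and put
\[
m_\theta=\frac1\tau\int_0^\tau\nu_{r_\theta(t)}\,dt .
\]
These measures are supported on one finite set, because $D$ is locally finite. The measure $g\,m_{g^{-1}\theta}$ is the same average along the ray from $g\cdot i$ to $\theta$. After a bounded shift of time the two rays approach each other exponentially fast, uniformly in $\theta$ and $g\in F$. So the difference has norm $O(1/\tau)$.
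\end{proof}

\section{Proof of Theorem \ref{T:OBS}}\label{S:OBS}

The conclusion holds for a flat torus, so we exclude that case.

\begin{lemma}\label{L:two}
If $S$ has two ergodic directions, then it has two non-parallel saddle connections.
\end{lemma}

\begin{proof}
Suppose not. After a rotation, all saddle connections are horizontal. If $S$ has no singularity, then it is a plane or a cylinder, and we take the cylinder horizontal. If $S$ has a singularity, then the upward separatrices in a sector of angle $\pi$ never end, so they sweep out an immersed half-plane. A point at height $y$ in it is at distance at least $y$ from the singularities. In all cases, for every upward vector $v$, there is a horizontal segment $\sigma$ all of whose forward orbits leave every compact set.

Each of these orbits has a last visit to $\sigma$. Hence the points of $\sigma$ that never return to $\sigma$ have positive measure. They lie on distinct orbits. Splitting them into two sets of positive measure shows that $\phi^v$ is not ergodic. So only the horizontal direction can be ergodic.
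\end{proof}

Assume now that the ergodic directions do not form a null set. The group $\Gamma(S)$ preserves the countable set of holonomy vectors of saddle connections, which spans $\R^2$. So $\Gamma(S)$ is countable, and by Theorem \ref{T:PSV} it has no contracting elements.

Suppose that $\Gamma(S)$ is projectively dense. By Theorem \ref{T:BG} there are affine automorphisms $a,b$ whose images in $\PSL$ freely generate a free group, and which act on the circle $\mathbb S^1$ of oriented directions with derivative at most $3/2$. The group $\Lambda=\langle a,b\rangle$ is free and $f\mapsto Df$ is injective on it. It acts on the frame bundle $Y=S^\circ\times\GL$ by $f(x,g)=(f(x),Df\,g)$.

\begin{lemma}
The action of $\Lambda$ on $Y$ is free and has a Borel fundamental domain $\Omega$.
\end{lemma}

\begin{proof}
It suffices to show that every point has a neighbourhood disjoint from its non-trivial translates. Otherwise there are $f_n\neq1$ in $\Lambda$ and $x\in S^\circ$ with $f_n(x)\to x$ and $Df_n\to\mathrm{Id}$. The $f_n$ extend to uniformly Lipschitz maps of $\widehat S$. So the set of points $z$ with $f_n(z)\to z$ is closed in $\widehat S$. It is open in $S^\circ$ because the maps are affine. Hence $f_n\to\mathrm{id}$ uniformly on compact subsets of $\widehat S$.

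Let $\gamma$ be a saddle connection. Singularities are isolated, so for large $n$ the geodesic $f_n\gamma$ has the same endpoints as $\gamma$ and is uniformly close to it. In a locally CAT(0) space this forces $f_n\gamma=\gamma$. By Lemma \ref{L:two} we get $Df_n=\mathrm{Id}$ for large $n$, a contradiction.
\end{proof}

Consider the non-singular transformations of $Y$ given by
\[
(x,g)\mapsto(\phi^{ge_1}_t(x),g)\quad\text{and}\quad(x,g)\mapsto(x,gp),
\]
where $t\in\R$ and $p$ is upper triangular with positive diagonal. They generate a solvable group $H$ that commutes with $\Lambda$. Fix a right-invariant mean on the discrete group $H$. For $\varphi\in L^\infty(Y)=L^1(Y)^*$, let $\mathcal M\varphi$ be the weak-$*$ average of the functions $\varphi\circ h$ with respect to this mean. The operator $\mathcal M$ is linear and positive, fixes constants and commutes with $\Lambda$. Its values are $H$-invariant. By Fubini's theorem, $\mathcal M\varphi$ is therefore a function of $x$ and $v=ge_1/|ge_1|\in\mathbb S^1$, and for almost every $v$ it is $\phi^v$-invariant in $x$.

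For $A\subset\Lambda$ put $u_A=\mathcal M(1_{A\Omega})$. The map $A\mapsto u_A$ is finitely additive, $u_\Lambda=1$, and $u_{fA}=u_A\circ f^{-1}$. For $c\in\{a^{\pm1},b^{\pm1}\}$ let $A_c$ be the set of reduced words that begin with $c$. Let $\mathcal E\subset\mathbb S^1$ be the set of $v$ for which all the functions $u_{fA_c}(\cdot,v)$, $f\in\Lambda$, are almost everywhere constant. This set is measurable. Up to null sets it is $\Lambda$-invariant and contains the ergodic directions.

For these sets $A=fA_c$ put $\mu(A)=\int_{\mathcal E}u_A\,dv$. A change of variables gives $\mu(aA)\le\frac32\mu(A)$ and $\mu(bA)\le\frac32\mu(A)$. Since $\Lambda=A_a\sqcup aA_{a^{-1}}=A_b\sqcup bA_{b^{-1}}$,
\[
2|\mathcal E|\le\tfrac32\bigl(\mu(A_a)+\mu(A_{a^{-1}})+\mu(A_b)+\mu(A_{b^{-1}})\bigr)\le\tfrac32|\mathcal E| .
\]
So $\mathcal E$ is null, contrary to our assumption. \qed

\section{Networks}\label{S:NET}

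From now on $G<\GL$ is countable and has no contracting elements, $X$ is radially symmetric, and $T$ is the tree of Lemma \ref{L:tree}.

\subsection{Definition and completeness}
Take finitely many copies of $\R^2$, called \emph{base planes}. Each carries finitely many pairwise disjoint marks and is labelled by a vertex of $T$. For $g\in G$ and a base plane $P$ with label $B$, let $gP$ be a copy of $P$, with its marks, whose chart has been post-composed with $g$. Its label is $gB$. Glue the marks of all these planes by a $G$-invariant rule. The result is a possibly disconnected translation surface $N$, on which each $g\in G$ acts as an affine map with derivative $g$.

A \emph{leaf} in direction $\theta$ is a maximal set of points that can be joined to each other by chains of segments of direction $\theta$. Thus a leaf through a cone point contains all the prongs there. A leaf is \emph{regular} if it contains no cone point.

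\begin{definition}
We call $N$ a \emph{network} if the following conditions hold.
\begin{enumerate}[(N1)]
\item Marks that are glued together lie in planes from different $G$-orbits.
\item If a label $B$ other than the root occurs, then exactly two pairs of glued marks join planes labelled $B$ to planes labelled by its parent. They form the \emph{gate} of $B$. All other gluings join planes with equal labels.
\item No regular leaf is closed. There is a uniform bound on the number of components of the intersection of a leaf with the union of the marks.
\item The two ends of a regular leaf have equal or adjacent labels. If $B$ is not the root and occurs as a label, then in every direction the leaves with one end labelled $B$ and the other labelled by its parent have positive measure.
\end{enumerate}
\end{definition}

Condition (N4) makes sense because, by (N3), each end of a regular leaf is a ray in one of the planes.

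Choose $r$ so large that $(-r,r)^2$ contains the marks of every base plane. The union $C$ of the squares $[-r,r]^2$ of the base planes and of their $G$-translates is a \emph{core} of $N$. The sides of these squares and their translates are the \emph{ports}. A \emph{chord} is the intersection of $C$ with a leaf that meets the interior of $C$. Chords are compact and connected, since a ray that leaves a square meets no more marks.

\begin{lemma}\label{L:complete}
Every component of a network is complete. In particular its closed balls are compact.
\end{lemma}

\begin{proof}
Otherwise some path of finite length has no limit. Every terminal part of it meets infinitely many planes. So there are paths $\gamma_n$ from a mark to a mark, whose lengths tend to $0$ and which meet at least $n$ planes. After straightening their excursions outside a core $C$, we may assume that they lie in $C$.

Suppose that $\gamma_n$ starts in the plane $g_nP_n$, where $P_n$ is a base plane. Since $\|g_n\|\ge1$, there is a linear form $\xi_n$ of norm one with $|\xi_n(u)|\le|g_nu|$ for all $u$. The path $\gamma_n'=g_n^{-1}\gamma_n$ then satisfies $\int_{\gamma_n'}|\xi_n|\to0$. Along a subsequence, $\xi_n\to\xi$ and the initial points of the $\gamma_n'$ converge to a point $x$ on a mark.

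Let $L$ be the chord through $x$ in the direction $\ker\xi$. By (N3) it is a finite graph. A nearby leaf follows one side of $L$ and does not close up, so it follows $L$ until it leaves $C$. Hence, for small $c>0$, the chord $L$ has a compact neighbourhood $V$ in $C$ such that $V\setminus L$ is a finite union of bands $(0,c]\times[0,1]$. Here the first coordinate is the transverse distance from $L$.

The set $V$ meets finitely many planes, so $\gamma_n'$ leaves $V$ when $n$ is large. Therefore $\gamma_n'$ has a subpath that lies in one band and goes from level $c/2$ to level $c$. The bands are simply connected and develop onto bounded sets. So the holonomy vectors $u_n$ of these subpaths are bounded, and $|\xi(u_n)|=c/2$. Then $\int_{\gamma_n'}|\xi_n|\ge|\xi_n(u_n)|\to c/2$, a contradiction. The last assertion follows from the Hopf--Rinow theorem.
\end{proof}

\subsection{Auxiliary constructions}
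A network $N'$ is an \emph{extension of $N$ over a core $C$} if:
\begin{itemize}
\item it is obtained from $N$ by adding planes and marks, and the new marks of the old planes lie on the ports;
\item a leaf of $N'$ that leaves the interior of $C$ along a chord containing a cone point of $N$ does not return to it.
\end{itemize}

\begin{construction}[Decoration]\label{C:dec}
The network $N_0$ has six base planes, all labelled by the root. One of them, $P_0$, has the marks $[0,e_1]$ and $[e_2,e_1+e_2]$. The first mark is glued cyclically with copies of itself in two of the other planes, and the second with copies of itself in the remaining three. This creates two cone points of angle $6\pi$ and two of angle $8\pi$. All later marks will be glued in pairs.
\end{construction}

\begin{construction}[Gate]\label{C:gate}
Let $B$ be a vertex of $T$ that does not occur as a label, but whose parent $A$ does. Add two base planes labelled $A$ and $B$, glued along a horizontal mark. Add two more, labelled $A$ and $B$, glued along a vertical mark. Every direction is transverse to one of these marks, so (N4) holds and we get an extension.
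\end{construction}

\begin{construction}[Buffer]\label{C:buf}
Let $P,P'$ be distinct planes with the same label. Choose marks $a\subset P$ and $a'\subset P'$ in the interior of ports, with all their $G$-translates disjoint. Add two base planes $\Pi,\Pi'$ with that label. Put in $\Pi$ a copy of $a$ and a mark $d$, put in $\Pi'$ a copy of $d$ and a copy of $a'$, and glue the corresponding marks. Place them so that the lines meeting both marks of $\Pi$ are nearly horizontal and those meeting both marks of $\Pi'$ are nearly vertical. No leaf crosses the buffer from $a$ to $a'$, so we get an extension.
\end{construction}

\subsection{Cells and strips}
Fix a network, a core $C$, and a finite family $\Sigma$ of segments in the interior of $C$ that avoid the marks. Call \emph{special} the endpoints of the marks, of the ports and of the $G$-translates of the segments of $\Sigma$. Each plane has finitely many special points. A chord is \emph{generic} if it is regular and, each time it passes through a plane, it lies on a line containing no special point of that plane. In each direction all but countably many chords are generic.

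Orient a generic chord, and develop along it the planes that it visits. It becomes part of a line $\{z:v\wedge z=t\}$ with $|v|=1$. As long as we move this line without crossing a developed special point, it defines a generic chord with the same itinerary. The chords obtained in this way form a \emph{cell}. In the coordinates $(v,t)$ a cell has the form
\begin{equation}\label{E:strip}
\{(v,t):\lambda(v)<t<\rho(v)\},\qquad\lambda,\rho:\mathbb S^1\to\R\text{ continuous}.
\end{equation}
Its vectors $v$ lie in an open half-circle, because its chords cross one port in one sense. We may therefore forget the orientation. A \emph{strip} is a subset of a cell that has the form \eqref{E:strip}. For a set $R$ of chords, $R_\theta$ denotes the set of those with direction $\theta$, and $|R_\theta|$ its transverse measure.

We record three facts. By (N3) there are finitely many $G$-orbits of cells. The group $G$ acts freely on the cells: an element that preserves a cell preserves or reverses its itinerary, so it fixes a plane or swaps two planes that are glued together, and (N1) excludes the latter. Finally, a segment $\sigma\in\Sigma$ is crossed by finitely many cells, and all the chords of a cell $Q$ cross it the same number $n(Q,\sigma)$ of times. So a bounded Borel function $f$ that is constant on the generic chords of direction $\theta$ satisfies
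\begin{equation}\label{E:cells}
\int_\sigma f=\sum_Qn(Q,\sigma)\int_{Q_\theta}f .
\end{equation}

\subsection{Joining beams}
The next device separates the trajectories that leave through a port according to their position and direction.

\begin{construction}[Sorter]\label{C:sort}
Consider a port of a base plane. After a rotation it is the top side of the square. We describe the direction of $(s,1)$ by the number $s$. A \emph{box} is a product $a\times J$, where $a$ is a closed segment in the interior of the port and $J$ is a compact interval of such numbers. Suppose that we are given finitely many boxes, with pairwise disjoint neighbourhoods. Let $b\in(0,1)$ be so small that each set $a\times(J+[-2b,2b])$ lies in the given neighbourhood of $a\times J$.

Lay along the port segments of length $b$ separated by gaps of length $b^2$. Those contained in the segment $a$ of some box are the \emph{pinholes}. Glue each pinhole to the mark $[-b/2,b/2]\times\{0\}$ of a new base plane, its \emph{camera}. On the line at height $1$ in each camera, lay segments of length $b^2$ separated by gaps of length $b^3$.

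Now take a box $a\times J$ and a pinhole contained in $a$. In the camera of this pinhole, the segments that meet $(J+[-b/2,b/2])\times\{1\}$ are the \emph{pixels} of the box. Add a new base plane, a \emph{projector}, and glue each pixel $I$ to the mark $-I$ of the projector. The projector has one more mark, its \emph{exit} $[-b/2,b/2]\times\{0\}$, which will be glued later. All the new planes get the label of the port.
\end{construction}

The sorter has two properties.
\begin{enumerate}[(S1)]
\item A line that meets a pinhole and a pixel of the box $a\times J$ has direction in $J+[-2b,2b]$. In particular different boxes have different pixels.
\item For every $s\in J$, the upward rays of direction $s$ from $a$ reach the exits of this box, except for those from a subset of length $O(b)$.
\end{enumerate}
The first is clear. For the second, a ray that enters a camera at $(x,0)$ arrives at $(x+s,1)$. Outside a set of $x$ of length $O(b^2)$, this point lies in a pixel of the box, with centre $(c,1)$ say. The ray continues in the projector from $(x+s-2c,-1)$, and reaches height $0$ at abscissa $-x+2(x+s-c)$. This is within $b^2$ of $-x$, so the ray hits the exit when $|x|<b/2-b^2$. There are $O(1/b)$ pinholes, and they cover $a$ up to length $O(b)$. This proves (S2).

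\begin{proposition}\label{P:join}
Let $\mathcal W_1,\dots,\mathcal W_q$ be finite families of strips. Assume that all these strips and all their $G$-translates are pairwise disjoint. Then there is $\kappa>0$ with the following property. For all $w\in(0,1)$ and $\eta>0$ there are finite families $\mathcal J_1,\dots,\mathcal J_q$, each consisting of disjoint closed arcs of $\PP$, and for each $J\in\mathcal J_j$ at most $\kappa/w$ disjoint sets of chords, called the \emph{beams over $J$}, such that:
\begin{enumerate}
\item Every direction lies in an arc of $\mathcal J_j$ for all $j$ but at most one.
\item Each beam $\beta$ over $J\in\mathcal J_j$ lies in a strip of $\mathcal W_j$. For $\theta\in J$ we have $|\beta_\theta|=w$, and the beams over $J$ cover $R_\theta$ up to measure $\kappa w$ for every $R\in\mathcal W_j$.
\item Orient the directions of each arc continuously, so that each beam runs from a port, its \emph{foot}, to a port, its \emph{head}. Over each arc, arrange some of the beams in disjoint sequences. Assume that the head of each beam has the same label as the foot of its successor, and that the heads and feet in one sequence have pairwise equal or adjacent labels. Then there is an extension over $C$ in which, whenever $\beta'$ succeeds $\beta$ over $J$ and $\theta\in J$, the chords of $\beta_\theta$ outside a set of measure $\eta$ continue into chords of $\beta'_\theta$.
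\end{enumerate}
In this extension, only chords of the strips and of their translates are joined to other chords. The chords of the first beam of a sequence are not joined at their foot, nor those of the last beam at their head. An end of a chord that is not joined to another chord leads only to ends of its leaf with the same label.
\end{proposition}

\begin{proof}
We choose a small number $\delta$ after $w$ and $\eta$, and then a small number $b$.

\emph{The beams.} Take $q$ disjoint finite subsets of $\PP$, each meeting every arc of length $\delta$. Let $\mathcal J_j$ consist of the components of the complement of a small open neighbourhood of the $j$-th set. This gives (1). Enlarge the arcs $J\in\mathcal J_j$ slightly to open arcs $J'$ whose closures are still disjoint.

Fix $J\in\mathcal J_j$ and a direction $\theta_J\in J$. For each $R\in\mathcal W_j$, choose in the interval $R_{\theta_J}$ as many closed intervals of length $w$ as possible, at distance at least $w^2$ from each other and from its endpoints. Each of them defines a beam $\beta$: the set of chords of the same cell with direction in $J$ and coordinate $t$ in that interval. Let $U_\beta$ be the set of chords of the cell with direction in $J'$ and coordinate at distance less than $w^2/3$ from the interval. The functions in \eqref{E:strip} are uniformly continuous. So for small $\delta$ the closure of $U_\beta$ is a compact subset of $R$, and (2) holds. All the sets $gU_\beta$ are pairwise disjoint.

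The chords of $\beta_{\theta_J}$ start on a segment $a^-_\beta$ of the foot and end on a segment $a^+_\beta$ of the head. Let $\theta\in J$. The chords of direction $\theta$ with an end on $a^\pm_\beta$ differ from $\beta_\theta$ by a set of measure $O(\delta)$, and for small $\delta$ they belong to $U_\beta$. So the corresponding ends of the chords of $U_\beta$ form a neighbourhood of $a^\pm_\beta\times J$. These neighbourhoods and their translates are pairwise disjoint.

\emph{The extension.} For each pair of consecutive beams $\beta,\beta'$ we use the boxes $a^+_\beta\times J$ and $a^-_{\beta'}\times J$. Exactly one translate of each box lies on a base plane. Attach sorters for these translates, with the neighbourhoods just described, and translate the sorters by $G$.

For each such pair add one more base plane, an \emph{adapter}, with the label of the head of $\beta$. The segments $a^+_\beta$ and $a^-_{\beta'}$ have the same width $w$ across the direction $\theta_J$. Place copies of them in the adapter so that they span the same band of direction $\theta_J$, with the second ahead of the first. The ports involved have bounded length. So we can do this at a bounded distance and so that each copy lies strictly on one side of the line through the other. On each copy, mark the pinholes that it contains, and glue them to the exits of the corresponding projectors. The adapter thus has two rows of marks.

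Let $\theta\in J$. By (S2), the trajectories that leave through $a^+_\beta$ arrive on the first row, except for a set of measure $O(b)$. They cross the adapter to the second copy, except for a set of measure $O(\delta)$. By (S2) with time reversed, they then enter $C$ through $a^-_{\beta'}$, except for a set of measure $O(b)$. This gives the continuation claimed in (3), once $\delta$ and then $b$ are small enough.

\emph{The result is a network.} Conditions (N1) and (N2) are clear. Fix any direction. If it is parallel to a port that carries a sorter, then a leaf that meets a mark of this sorter lies along one of its three layers: the pinholes, the pixels or the exits. Such a leaf is not regular, avoids the interior of $C$ and meets boundedly many marks.

Consider any other leaf. It crosses the new marks transversally. A ray that leaves a port outwards in an old plane meets no mark. In a camera, a projector or an adapter, a ray that leaves one row of marks can only meet the other row, and only if it leaves on the side facing that row. So apart from rays that meet no further mark, the leaf is unbranched outside the interior of $C$, even at the endpoints of new marks. Each of its parts there runs through all or part of the route
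\[
\text{camera, projector, adapter, projector, camera.}
\]
A part that joins two chords runs through the whole route. By (S1) it then joins the head of a chord of $gU_\beta$ to the foot of a chord of $gU_{\beta'}$, for some $g\in G$ and consecutive beams $\beta,\beta'$.

The sets $gU_\beta$ are disjoint and consist of regular chords. So a leaf contains at most as many chords as there are beams in a sequence, and no regular leaf is closed. This proves (N3), the condition on chords containing cone points, and the last assertions of the proposition. The first part of (N4) follows from the hypothesis on labels. For the second part, a cell $Q$ meets finitely many of the sets $gU_\beta$, and they have compact closure in $Q$. Hence every non-empty $Q_\theta$ contains an interval of chords that are not joined to any other.
\end{proof}

\section{Proof of the realisation theorems}\label{S:MAIN}

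In the next two lemmas $N$ is a network, $\Sigma$ is a finite family of segments in its planes that avoid the marks, and $\eps>0$. The cores used may be taken as large as we like. They always contain $\Sigma$ in their interior.

\subsection{Bringing the ends of leaves to the root}

\begin{lemma}\label{L:drain}
After finitely many extensions the following holds in every direction. The points of the segments of $\Sigma$ whose leaf has an end not labelled by the root have total transverse measure less than $\eps$.
\end{lemma}

\begin{proof}
For a label $B$ other than the root, consider the points of $\Sigma$ whose leaf has an end with label in the orbit of $B$. Let $\ell(B)$ be the supremum of their transverse measure over all directions. Finitely many orbits of labels occur, and we treat them one at a time, children before parents. Let $A$ be the parent of $B$ and let $\eps'>0$. We construct an extension in which
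\[
\ell(B)\le\eps'+\sum_{B'\text{ child of }B}\ell(B'),
\]
and in which $\ell$ is unchanged outside the orbits of $A$ and $B$. With $\eps'$ small, this proves the lemma.

Call a cell \emph{inner} if both its ends are labelled $B$, and \emph{crossing} if they are labelled $A$ and $B$. Since $G$ acts freely on the orbit of $B$, there are finitely many such cells and their translates are distinct. Given an oriented direction, a crossing cell is \emph{entering} if it runs from $A$ to $B$, and \emph{leaving} otherwise. By (N4) these are the only cells with non-zero algebraic intersection with the gate of $B$. A pair of glued marks carries the same flux in both senses. So the entering and the leaving chords have equal measure in each direction. This measure is continuous in the direction, and positive by (N4), so it is bounded below.

Cut every inner or crossing cell into $q$ strips that have equal measure in each direction. Let $\mathcal W_j$ consist of the $j$-th strips, and apply Proposition \ref{P:join}. If $w$ is small, then over each arc there are entering beams and leaving beams, and their total measures differ by $O(w)$. Form as many sequences (entering, leaving) as possible. Insert all the inner beams over the arc in the middle of one of them.

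In the resulting extension, a leaf that runs through a whole sequence has both ends labelled $A$. In any direction, the chords of inner and crossing cells that do not lie on such a leaf have measure
\[
O(1/q)+O(w+\eta/w^2).
\]
The first term accounts for the exceptional index $j$, and its constant does not depend on $q$. The second accounts for the chords outside the sequences and for the losses between beams. Only finitely many translates of our cells cross $\Sigma$, and each translation distorts transverse measures by a bounded factor. By \eqref{E:cells}, choosing $q$, $w$ and $\eta$ in this order gives the bound on $\ell(B)$. Leaves with an end labelled outside the orbits of $A$ and $B$ keep their labels, and no further point of $\Sigma$ acquires such a leaf.
\end{proof}

\subsection{Mixing the leaves}
Let $N'$ be an extension over a core $C$. A Borel function $f:C\to[0,1]$ is \emph{$\theta$-invariant} if it takes the same value at any two interior points of $C$ that are joined in $N'$ by a segment of direction $\theta$ without cone points.

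\begin{lemma}\label{L:mix}
After finitely many extensions the following holds in every direction $\theta$.
\begin{enumerate}
\item For each $\sigma\in\Sigma$, the points of $\sigma$ whose orbit fails to return to $\sigma$ in the future, or in the past, have transverse measure less than $\eps$.
\item Suppose that $G$ is not projectively dense. For every $\theta$-invariant function $f$ on the last core there is a number $c\in[0,1]$ such that $\bigl|\int_\sigma(f-c)\bigr|<\eps$ for all $\sigma\in\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
First apply Lemma \ref{L:drain} with $\eps/2$, and then fix a core. It remains to treat the cells with both ends labelled by the root. Let $\mathcal Q$ be a set of representatives of their $G$-orbits. Choose a finite set $F\subset G$, containing the identity, such that each of these cells that crosses $\Sigma$ is $gQ$ with $g\in F$ and $Q\in\mathcal Q$. If $G$ is not projectively dense, take $E$ and $m_\theta$ from Lemma \ref{L:reiter}, for this $F$ and a small $\eps'>0$. Otherwise let $E$ consist of the identity and let $m_\theta$ be the Dirac mass.

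Order the set $E\times\{1,\dots,q\}$. For $Q\in\mathcal Q$, cut each interval $Q_\theta$ in this order into open intervals of measure $m_\theta(h)|Q_\theta|/q$. Since $m_\theta$ is continuous in $\theta$, they form strips $Q^{h,j}$. Put
\[
\mathcal W_j=\{h^{-1}Q^{h,j}:Q\in\mathcal Q,\ h\in E\}.
\]
All the translates of these strips are pairwise disjoint, because $G$ acts freely on the cells. Apply Proposition \ref{P:join}. Over each arc, put all the beams in a single sequence, in which the beams of any one strip are consecutive.

Fix $\theta$ and $g\in F$. Up to finitely many chords, $(gQ)_\theta$ is the union of the direction $\theta$ parts of the strips
\begin{equation}\label{E:pieces}
gQ^{h,j}=k\,(h^{-1}Q^{h,j}),\qquad k=gh\in FE .
\end{equation}
The strip \eqref{E:pieces} takes up the proportion $(g\,m_{g^{-1}\theta})(k)/q$ of $(gQ)_\theta$. Call $(k,j)$ \emph{good} if $k^{-1}\theta$ lies in an arc of $\mathcal J_j$. For each $k$ at most one $j$ is not good. So the pairs that are not good take up a proportion at most $1/q$.

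Let $(k,j)$ be good. In the strip \eqref{E:pieces}, every translated beam but the first and the last has both its neighbours in the same strip. So the leaves of all its chords of direction $\theta$ return to $gQ$ on both sides, except for a set of measure $O(w+\eta/w)$. With \eqref{E:cells} this proves (1), if we choose $q$, $w$ and $\eta$ in this order.

Now let $f$ be $\theta$-invariant. Then $f\circ k$ is $k^{-1}\theta$-invariant. If $(k,j)$ is good, consider the sequence over the arc of $\mathcal J_j$ that contains $k^{-1}\theta$. The integrals of $f\circ k$ over two consecutive beams, in the direction $k^{-1}\theta$, differ by at most $\eta$. Let $c_{k,j}$ be the mean of $f\circ k$ over the first beam. There are at most $\kappa/w$ beams, so for \emph{every} strip $R\in\mathcal W_j$,
\[
\int_{(kR)_\theta}(f-c_{k,j})=O(w+\eta/w^2).
\]
Put $c_{k,j}=0$ if $(k,j)$ is not good or the sequence is empty, and let $c_k=\frac1q\sum_jc_{k,j}\in[0,1]$. Summing over the strips \eqref{E:pieces} gives
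\[
\int_{(gQ)_\theta}f=|(gQ)_\theta|\sum_k(g\,m_{g^{-1}\theta})(k)\,c_k+O(1/q)+O(w+\eta/w^2).
\]
By Lemma \ref{L:reiter}, the sum over $k$ is within $\eps'$ of
\[
c=\sum_km_\theta(k)\,c_k,
\]
which does not depend on $g$ or $Q$. Hence
\[
\int_{(gQ)_\theta}(f-c)=O(\eps'+1/q)+O(w+\eta/w^2).
\]
The first constant depends only on the network, the core and $\Sigma$. The second may also depend on $m$ and $q$. Neither depends on $\theta$ or $f$. Choosing $\eps'$, $q$, $w$ and $\eta$ in this order, we obtain (2) from \eqref{E:cells}.
\end{proof}

\subsection{Proof of Theorems \ref{T:ERG} and \ref{T:REC}}
Start from the network $N_0$ of Construction \ref{C:dec} and fix a point $x_0\in P_0$. Let $G_1\subset G_2\subset\cdots$ be finite sets whose union is $G$. Enumerate the $G$-orbits of non-root vertices of $T$, parents before children, and enumerate $\mathbb Q^2$. We obtain $N_n$ from $N_{n-1}$ in three steps.
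\begin{enumerate}[(a)]
\item Add the gate of the $n$-th orbit of vertices, if there is one.
\item Let $\mathcal P_n$ be the set of planes $gP$ with $g\in G_n$ and $P$ a current base plane. Join any two planes of $\mathcal P_n$ that have the same label by a new buffer.
\item Let $\Sigma_n$ be the family of segments in the planes of $\mathcal P_n$ that avoid the current marks and have endpoints among the first $n$ rational points. Apply Lemma \ref{L:mix} to $\Sigma_n$ with $\eps=1/n$.
\end{enumerate}
Each extension in these steps is made over a core whose interior contains the previous core, the squares $[-n,n]^2$ of the base planes, and the closed ball of radius $n$ about $x_0$ in the current network. This is possible because that ball is compact, by Lemma \ref{L:complete}.

Later extensions never change the interior of a core. Let $S$ be the increasing union of these interiors. It is made of whole planes, each with a locally finite family of disjoint marks. Any two planes with the same label are joined by infinitely many buffers, and every edge of $T$ has a gate. So $S$ is connected.

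\emph{The surface $S$ is tame.} For every $n$, the closed ball of radius $n$ about $x_0$ in $S$ is a ball of a network, so it is compact. Thus $S$ is complete, and its singularities are isolated cone points of finite angle.

\emph{The space of ends.} Each plane carries at most one mark that belongs to a gate. So every compact subset of $S$ lies in a finite union $K$ of squares that contains the gates of a finite set $\mathcal F$ of edges and meets no other gate. Remove from a plane its marks and its square, if it has one. What remains is connected, and these sets are dense in $S\setminus K$. Two of them with the same label are joined by a buffer that avoids $K$. Therefore the components of $S\setminus K$ correspond to those of $T\setminus\mathcal F$, and none of them is relatively compact. This gives $\Ends(S)\cong\overline T\cong X$.

Each of these components contains infinitely many buffers between the same two planes. The middle marks of any finite number of them are disjoint simple closed curves whose union does not separate the component. So the component has infinite genus, and $\Ends_\infty(S)=\Ends(S)$.

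\emph{The Veech group.} By construction $G\subset\Gamma(S)$. The cone points of angle greater than $4\pi$ are those of $N_0$. By the definition of an extension, the saddle connections between them are also those of $N_0$. They form one connected graph $\Delta_g$ for each $g\in G$. In $\Delta_g$, the saddle connections between the two points of angle $6\pi$ have holonomy $\pm ge_1$. There are four saddle connections from a point of angle $6\pi$ to a point of angle $8\pi$, and their holonomies add up to $4ge_2$.

An orientation-preserving affine automorphism $\psi$ preserves cone angles, so it maps $\Delta_{\mathrm{Id}}$ onto some $\Delta_g$. Then $D\psi\,e_1=\pm ge_1$ and $D\psi\,e_2=ge_2$. Both determinants are positive, so $D\psi=g$. Hence $\Gamma(S)=G$.

\emph{The flows.} Fix any direction $\theta$. Call a segment \emph{rational} if it lies in a plane, has rational endpoints and avoids all the marks of $S$. Every rational segment belongs to $\Sigma_n$ for all large $n$. A trajectory of $N_n$ between two points of its last core stays in the interior of the next core, by convexity of the squares. So it is also a trajectory of $S$.

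By Lemma \ref{L:mix}(1), almost every point of a rational segment transverse to $\theta$ returns to that segment. The first return map preserves a finite measure, so Poincar\'e's recurrence theorem applies to it. The orbits through such segments cover almost all of $S$. Hence the flow is conservative. This proves Theorem \ref{T:REC}.

Suppose finally that $G$ is not projectively dense. Let $f$ be the indicator function of an invariant set. After changing it on a null set, we may assume that it is Borel and constant on each orbit. Its restriction to the last core of every step is then $\theta$-invariant. By Lemma \ref{L:mix}(2) there are numbers $c_n\in[0,1]$ such that
\[
\int_\sigma(f-c_n)\longrightarrow0
\]
for every rational segment $\sigma$. So $f$ has the same mean $c$ on all rational segments transverse to $\theta$. In a disc that avoids the marks, $f$ depends only on the transverse coordinate. Lebesgue's differentiation theorem gives $f=c$ almost everywhere in the disc. Such discs cover almost all of $S$, so $\theta$ is ergodic. This proves Theorem \ref{T:ERG}. \qed

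\end{document}
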